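\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\toP}{\overset{\P}{\longrightarrow}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title{Discordant edges in the voter model on random sparse digraphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Capannoli determined, on every time scale, the expected density of discordant edges in the voter model on the directed configuration model with bounded degrees. We give a short proof of this theorem, and obtain it uniformly in time. The original argument rests on an exponential limit law for the meeting time of two stationary walks. We use neither that law nor any information on the shape of the stationary distribution. Instead, we count the trees traced by two walks that meet within a polylogarithmic time, and then apply the Markov property. The only result about the random graph that we quote is the logarithmic mixing time of a single walk. The count also corrects a misprint in the formula for the decay rate.
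\end{abstract}

\section{Introduction}

In the voter model of \cite{CS73,HL75}, the vertices of a graph hold one of two opinions and repeatedly copy the opinion of a random neighbour. On a finite strongly connected graph one opinion eventually takes over. The progress towards this state is measured by the fraction of \emph{discordant edges}, those whose endpoints disagree. On random regular graphs, the mean of this fraction was shown in \cite{ABHHQ} to fall to a plateau in a time of order one, and to decay exponentially on the scale of the number of vertices. Capannoli \cite{Cap} established the same picture, with explicit constants, on the directed configuration model (DCM) with bounded degrees. The DCM was introduced in \cite{CF04}, and the mixing time of the random walk on it was found in \cite{BCS}.

By duality, the problem concerns the meeting time of two walks started at the ends of an edge. The proof in \cite{Cap} couples neighbourhoods with Galton--Watson trees and follows the walks up to a deviation time. It then invokes two results of Avena, Capannoli, Hazra and Quattropani \cite{ACHQ}: the walks do not meet soon after deviating, and the meeting time from stationarity is asymptotically exponential with an explicit mean. The second is the main theorem of that paper, which is more than fifty pages long. It is proved by applying the First Visit Time Lemma to a collapsed product chain, and it requires a study of walks that are reset according to the square of the random stationary distribution.

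\subsection*{Our contribution}
We prove the theorem of \cite{Cap} without using any result of \cite{Cap} or \cite{ACHQ}. The main observation is that the decay rate can be read from two walks started from the in-degree distribution, which is deterministic. If they first meet at step $k$, their routes typically form a tree in the shape of the letter Y. Counting these trees backwards from the meeting point gives the rate in a few lines. A single variance bound makes both this count and the one for walks started from an edge valid on a typical graph. The Markov property and mixing then extend the estimates to all times. The limit law for the stationary meeting time comes out as a by-product.

Several ingredients are borrowed. Revealing the graph along the walks and bounding the number of collisions follows \cite[Sections 3.2 and 4]{BCS}. The Catalan count for walks started from an edge is that of \cite[Lemma 4.6]{Cap}, and moments are computed with several annealed walks in \cite{BCS,ACHQ,Cap}. Cutting time into blocks to obtain an exponential hitting time is a classical device; see \cite{Ald82} and \cite[Section 3]{Oli13}. We prove the versions that we need. Apart from duality and textbook facts, we quote only the mixing theorem of \cite{BCS}. It concerns one walk, and the earlier proof depends on it too.

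\subsection*{Outline}
Section \ref{sec:models} defines the models and states the theorem. Section \ref{sec:prelim} covers duality, mixing and the collision bound. Section \ref{sec:proof} contains the proof, first for short and then for long time scales.

\section{Models and results}\label{sec:models}

\subsection{Voter model}
Let $G=([n],E)$ be a directed multigraph in which every vertex has an outgoing edge. Loops are allowed, and edges are counted with multiplicity. Each vertex $x$ carries an opinion $\eta_t(x)\in\{0,1\}$. At rate one, it picks one of its outgoing edges uniformly and copies the opinion at the other end. We write $\mathbf E_u$ for the expectation, with $G$ fixed, when the initial opinions are independent Bernoulli variables of parameter $u$. The density of discordant edges is
\[
\mathcal D_t=\frac1{|E|}\,\#\{\text{edges }x\to y\text{ with }\eta_t(x)\ne\eta_t(y)\}.
\]

\subsection{Directed configuration model}
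Give each $x\in[n]$ a set of $d_x^+$ \emph{tails} and a set of $d_x^-$ \emph{heads}, where $\sum_xd_x^+=\sum_xd_x^-=m$. Match tails to heads by a uniformly random bijection. Each matched pair is an edge, directed from the vertex of the tail to the vertex of the head. We write $\P$ and $\E$ for the law and expectation of the resulting graph $G$. The degrees may depend on $n$, and all limits are taken as $n\to\infty$.

\begin{assumption}\label{ass}
There is a constant $\Delta$ such that $2\le d_x^\pm\le\Delta$ for all $n$ and all $x\in[n]$.
\end{assumption}

\subsection{Main result}
Define
\[
\delta=\frac mn,\qquad
\beta=\frac1m\sum_x(d_x^-)^2,\qquad
\rho=\frac1m\sum_x\frac{d_x^-}{d_x^+},\qquad
\gamma=\frac1m\sum_x\frac{(d_x^-)^2}{d_x^+},
\]
and
\begin{equation}\label{eq:theta}
\kappa=\beta-1+\frac{\gamma-\rho}{\sqrt{1-\rho}}\cdot\frac{1-\sqrt{1-\rho}}{\rho},
\qquad \vartheta=\frac\delta\kappa .
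\end{equation}
Assumption \ref{ass} gives $\rho\le1/2$ and $1\le\kappa=O(1)$. With $C_s=\frac1{s+1}\binom{2s}s$ the Catalan numbers, put
\begin{equation}\label{eq:phi}
\varphi(t)=1-\frac1{2\delta}\sum_{k\ge0}e^{-2t}\frac{(2t)^k}{k!}
\sum_{0\le s\le (k-1)/2}C_s\Big(\frac\rho4\Big)^s .
\end{equation}

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, for every $u\in(0,1)$,
\[
\sup_{t\ge0}\Big|\mathbf E_u[\mathcal D_t]-2u(1-u)\,\varphi(t)\,e^{-2t/(n\vartheta)}\Big|\toP0 .
\]
\end{theorem}

Taking $t=t_n$ gives \cite[Theorem 2.2]{Cap}, with no condition on the sequence $t_n$ and with the constant corrected as in Remark \ref{rem:theta}. On times of order one the density follows $2u(1-u)\varphi(t)$. For $1\ll t\ll n$ it stays near $2u(1-u)\varphi(\infty)$, where $\varphi(\infty)=1-(1-\sqrt{1-\rho})/(\delta\rho)\ge1/2$. It decays exponentially when $t$ is of order $n$, and is negligible afterwards.

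\begin{remark}[The constant $\vartheta$]\label{rem:theta}
Formula (2.5) in the arXiv version of \cite{Cap} has $\frac{\gamma-\rho}{1-\rho}$ where \eqref{eq:theta} has $\frac{\gamma-\rho}{\sqrt{1-\rho}}$. This is a misprint. When all degrees equal $d$, Remark 2.4 of that paper gives $\vartheta=\sqrt{d/(d-1)}$, and so does \eqref{eq:theta}. The printed formula gives $2/(3-\sqrt2)$ instead of $\sqrt2$ for $d=2$. More generally, when $d_x^+=d_x^-$ for all $x$, \eqref{eq:theta} becomes
\[
\vartheta^{-1}=\beta/\delta-1+\sqrt{1-1/\delta},
\]
which is the Eulerian formula of \cite{ACHQ,Cap} as reported in \cite[Section 2.4]{dH24}. The difference is immaterial if $t_n/n$ tends to $0$ or $\infty$. For $t_n=n$, Theorem \ref{thm:main} shows that the statement with the misprinted constant is false.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

Assumption \ref{ass} is in force from now on. Set
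\[
\mu(x)=\frac{d_x^-}m,\qquad r=\lceil2\log_2n\rceil,\qquad T=4r^2,\qquad L=T^2 .
\]
We write $\tO(f)$ for a quantity bounded in absolute value by $Cf\log^Cn$ for large $n$. The constant $C$, like those in $O(\cdot)$, depends only on $\Delta$. In particular, the estimates below are uniform in the number of steps $k\le L$.

\subsection{Coalescing random walks}
The \emph{pair chain} $(X_k,Y_k)_{k\ge0}$ on $G$ moves as follows. At each step a fair coin selects one of two walkers. That walker picks a uniform tail of its current vertex and crosses the corresponding edge. The rule does not change after the walkers meet. Let $K$ be the transition matrix, and let
\[
\sigma=\inf\{k\ge0:X_k=Y_k\}.
\]
For fixed $G$ we consider two laws $\Q_1,\Q_2$ of this chain. The index is the number of independently sampled starting vertices, which we call \emph{roots}.
\begin{itemize}
\item Under $\Q_1$, the root $X_0$ has law $d_x^+/m$, and $Y_0$ is reached from it through a uniform tail. Thus $X_0\to Y_0$ is a uniform edge of $G$.
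\item Under $\Q_2$, the roots $X_0$ and $Y_0$ are independent with law $\mu$.
\end{itemize}

Tracing the opinions of two vertices backwards from time $t$ gives two rate-one walks, which are independent until they meet and then coalesce \cite[Chapter V]{Lig85}. If they meet by time $t$, the two opinions agree. Otherwise the opinions are independent Bernoulli variables. Until they meet, the walks follow the pair chain at the ticks of an independent Poisson clock of rate two. Hence
\begin{equation}\label{eq:dual}
\mathbf E_u[\mathcal D_t]=2u(1-u)\sum_{k\ge0}e^{-2t}\frac{(2t)^k}{k!}\,\Q_1(\sigma>k).
\end{equation}

\subsection{Random walks on the sparse DCM}
Let $P$ be the transition matrix of a single walker on $G$. We use the following part of the cutoff theorem of Bordenave, Caputo and Salez.

\begin{theorem}[{\cite[Theorem 1]{BCS}}]\label{thm:BCS}
Under Assumption \ref{ass}, with probability tending to one, $P$ has a unique invariant law $\pi$. If $t_\star=\log n/\sum_x\mu(x)\log d_x^+$, then
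\[
\max_x\big\|P^{\lceil2t_\star\rceil}(x,\cdot)-\pi\big\|_{\TV}\toP0 .
\]
\end{theorem}

\begin{lemma}\label{lem:mix}
With probability tending to one,
\[
\varepsilon:=\max_{z,z'\in[n]^2}\|K^T(z,\cdot)-K^T(z',\cdot)\|_{\TV}\le n^{-2}.
\]
\end{lemma}

\begin{proof}
Since $t_\star\le\log_2n$, with probability tending to one we have $\|P^j(x,\cdot)-\pi\|_{\TV}\le1/16$ for all $x$ and all $j\ge r$. In $4r$ steps, both walkers move at least $r$ times with probability $1-o(1)$. Given the coins, they move independently. So every row of $K^{4r}$ is within $1/4$ of $\pi\otimes\pi$, and any two rows are within $1/2$ of each other. The largest distance between two rows is submultiplicative \cite[Section 4.4]{LP17}. Therefore $\varepsilon\le2^{-r}\le n^{-2}$.
\end{proof}

\subsection{Annealed random walks}
A \emph{history} $h$ of length $k$ records the starting vertices, the first $k$ coins, and the edges crossed in these steps, as tail--head pairs. Under $\Q_1$ it also records the initial edge. We consider only histories that are possible in some graph. The \emph{trace} of $h$ is the multigraph formed by the recorded vertices and edges, each taken once. The words ``connected'' and ``tree'' ignore orientations.

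For $b\in\{1,2\}$, the $\Q_b$-probability of $h$ is $w(h)\mathbf 1\{h\subset G\}$. Here $h\subset G$ means that the edges of $h$ are present, and
\[
w(h)=w_0\,2^{-k}\prod_{i=1}^k\frac1{d^+_{x_i}},\qquad
w_0=\begin{cases}1/m,&b=1,\\ \mu(X_0)\mu(Y_0),&b=2,\end{cases}
\]
where $x_i$ is the vertex left at step $i$. The weight $w(h)$ does not depend on $G$. Moreover, any $e=\tO(1)$ prescribed edges with distinct tails and distinct heads are all present with probability
\begin{equation}\label{eq:edges}
\frac1{m(m-1)\cdots(m-e+1)}=\big(1+\tO(1/n)\big)\,m^{-e}.
\end{equation}

\begin{lemma}\label{lem:coll}
Run one or two copies of the pair chain under $\Q_b$ for $k\le L$ steps, independently given $G$. Let $c\in\{b,2b\}$ be the total number of roots, and let $H$ be the union of the traces. Under the joint law of the graph and the walks,
\[
\Pr(H\text{ is connected})=\tO(n^{1-c}),\qquad
\Pr(H\text{ is connected and not a tree})=\tO(n^{-c}).
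\]
\end{lemma}

\begin{proof}
Reveal the graph along the walks: when a tail is used for the first time, match it to a uniform unmatched head. Call each such matching, and each sampling of a root, a \emph{draw}. Every draw produces a vertex. It is a \emph{collision} if an earlier draw produced the same vertex.

There are at most $D=2L+4$ draws. Given the past, each is a collision with probability at most $\Delta D/(m-D)$. So for $j\le4$, the probability of at least $j$ collisions is $\tO(n^{-j})$.

If $H$ has $v$ vertices and $e$ edges, there are $c+e$ draws, of which exactly $c+e-v$ are collisions. A connected $H$ has $e\ge v-1$, and it has $e\ge v$ unless it is a tree.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Short time scales}
For $s,k\ge0$, define
\[
a_{2s}=0,\qquad a_{2s+1}=\frac{C_s}{2\delta}\Big(\frac\rho4\Big)^s,\qquad
\psi(k)=1-\sum_{j\le k}a_j .
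\]
Then $\varphi(t)$ is the mean of $\psi$ under the Poisson law of parameter $2t$. Also $a_{2s+1}\le2^{-s}/4$, so that $1/2\le\psi\le1$.

\begin{lemma}[Expectation]\label{lem:mean}
For $0\le k\le L$,
\begin{align}
\E\,\Q_1(\sigma=k)&=a_k+\tO(1/n),\label{eq:mean1}\\
m\,\E\,\Q_2(\sigma=k)&=\kappa+O\big((3/4)^k\big)+\tO(1/n).\label{eq:mean2}
\end{align}
\end{lemma}

\begin{proof}
A history of length $k$ with $\sigma=k$ has a connected trace. By Lemma \ref{lem:coll}, those whose trace is not a tree contribute $\tO(n^{-b})$ to $\E\,\Q_b(\sigma=k)$. By \eqref{eq:edges}, it remains to sum $w(h)m^{-e}$ over the histories with $\sigma=k$ whose trace is a tree, $e$ being its number of edges. In such a tree the routes of the walkers are self-avoiding and end at the same vertex, and no vertex has two outgoing edges.

Fix the coins and the shape of the tree, and label its vertices by distinct elements of $[n]$. The sum of $w(h)m^{-e}$ over the choices of heads and tails equals $w_02^{-k}$ times the following factors for each vertex $v$.
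\begin{itemize}
\item A factor $\mu(v)$ if one edge enters $v$, and $d_v^-(d_v^--1)/m^2$ if two edges do. This accounts for the choice of heads and for $m^{-e}$.
\item A factor $1/d_v^+$ if both walkers step out of $v$. Indeed, the tail can be chosen in $d_v^+$ ways, and each walker that steps out picks it with probability $1/d_v^+$.
\end{itemize}
We attach $w_0$ to the roots. The total factor of a vertex varies with its label only within a bounded ratio, and there are $\tO(1)$ vertices. Allowing repeated labels therefore changes the sum over labels by a factor $1+\tO(1/n)$. The sum then factorises, and we evaluate it using $\sum_v\mu(v)=1$ and $\sum_v\mu(v)/d_v^+=\rho$.

\smallskip
\emph{Start from an edge.} The tree is a path $v_0\to v_1\to\dots\to v_{s+1}$ with $v_0=X_0$ and $v_1=Y_0$. The walker $X$ makes $s+1$ steps and $Y$ makes $s$, so $k=2s+1$. The coins must keep $X$ strictly behind $Y$ until the last step, and there are $C_s$ such coin sequences. Summing over labels, $v_0$ gives $n/m=1/\delta$, each of $v_1,\dots,v_s$ gives $\rho$, and $v_{s+1}$ gives $1$. The total is $C_s2^{-2s-1}\rho^s/\delta=a_k$. This proves \eqref{eq:mean1}.

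\smallskip
\emph{Start from two roots.} Let $M$ be the smaller of the numbers of steps made by the two walkers; it is a function of the coins. The routes join at a vertex $z$ and share their last $\ell$ edges, where $0\le\ell\le M$. They are disjoint before $z$.

The walkers are together at a given time exactly when they have the same number of steps left to make, and this number is at most $\ell$. Hence $\sigma=k$ is equivalent to the event
\[
\mathcal A_\ell=\{\text{for no $1\le i\le\ell$ do the last $2i$ coins select each walker $i$ times}\}.
\]
Extend the coin sequence infinitely into the past, so that $\mathcal A_\ell$ is defined for every $\ell$. Read backwards, it is the event that a simple random walk on $\mathbb Z$ does not return to the origin within $2\ell$ steps. Its probability is $\binom{2\ell}\ell4^{-\ell}$ \cite[Section III.3]{Fel68}.

If $\ell<M$, two edges enter $z$, and the sum over labels is $g_\ell/m$, where
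\[
g_0=\beta-1,\qquad g_\ell=(\gamma-\rho)\rho^{\ell-1}\quad(\ell\ge1).
\]
Indeed, $z$ gives $(\beta-1)/m$ if $\ell=0$ and $(\gamma-\rho)/m$ if $\ell\ge1$. In the second case, both walkers step out of $\ell-1$ further vertices, each of which gives $\rho$. All other vertices give $1$.

If $\ell=M$, a walker starts at $z$. The factor $d_z^-(d_z^--1)/m^2$ is then replaced by $\mu(z)^2$, and the sum over labels is $O(2^{-M}/m)$. We also have $\sum_{\ell\ge M}g_\ell=O(2^{-M})$. Each walker makes a $\mathrm{Bin}(k,1/2)$ number of steps, so the mean of $2^{-M}$ is at most $2(3/4)^k$. Averaging over the coins, we obtain
\[
m\,\E\,\Q_2(\sigma=k)=\sum_{\ell\ge0}g_\ell\binom{2\ell}\ell4^{-\ell}+O\big((3/4)^k\big)+\tO(1/n).
\]
Since $\sum_{\ell\ge0}\binom{2\ell}\ell(\rho/4)^\ell=(1-\rho)^{-1/2}$, the series equals
\[
\beta-1+\frac{\gamma-\rho}\rho\Big(\frac1{\sqrt{1-\rho}}-1\Big)=\kappa. \qedhere
\]
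\end{proof}

\begin{proposition}[Concentration]\label{prop:short}
Let $p=\Q_2(\sigma\le L)$ and $q=\Q_2(\sigma\le2T)$. Then
\[
\max_{k\le T}\big|\Q_1(\sigma>k)-\psi(k)\big|\toP0,\qquad
\frac{mp}{\kappa L}\toP1,\qquad \frac{mq}{2\kappa T}\toP1 .
\]
\end{proposition}

\begin{proof}
Fix $b\in\{1,2\}$ and $k\le L$, and put $F=\Q_b(\sigma=k)$. Then
\[
\E F^2=\sum_{h,h'}w(h)w(h')\,\P(h\subset G,\ h'\subset G),
\]
where $h$ and $h'$ range over the histories of length $k$ with $\sigma=k$. By \eqref{eq:edges}, the pairs with vertex-disjoint traces contribute at most $(1+\tO(1/n))(\E F)^2$. For every other pair the union of the traces is connected. These pairs contribute $\tO(n^{1-2b})$, by Lemma \ref{lem:coll} with $c=2b$. The same lemma with $c=b$ gives $\E F=\tO(n^{1-b})$. Hence $\operatorname{Var}F=\tO(n^{1-2b})$, and Lemma \ref{lem:mean} yields
\begin{align*}
\E\big|\Q_1(\sigma=k)-a_k\big|&=\tO(n^{-1/2}),\\
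\E\big|m\,\Q_2(\sigma=k)-\kappa\big|&=O\big((3/4)^k\big)+\tO(n^{-1/2}).
\end{align*}
Summed over $0\le k\le L$, these bounds are $o(1)$ and $O(1)$ respectively. As $T,L\to\infty$, the three claims follow from Markov's inequality.
\end{proof}

\subsection{Long time scales}
The next lemma holds on every fixed graph. Recall $\varepsilon$ from Lemma \ref{lem:mix}, and note that $p\ge\Q_2(\sigma=0)>0$.

\begin{lemma}\label{lem:block}
Start the pair chain from any law, and let $S(k)$ be the probability that $\sigma>k$. Then, for all $k\ge T$,
\[
\Big|S(k)-S(T)\,(1-p)^{\lfloor(k-T)/L\rfloor}\Big|\le p+\frac{q+2\varepsilon}p .
\]
\end{lemma}

\begin{proof}
Fix $k\ge T$. Let $U$ and $V$ be the events that the walkers are together at some time in $(k,k+T]$ and in $(k+T,k+L]$, respectively. We apply the Markov property twice. Each time, we compare the law of the chain $T$ steps later with its law at time $T$ under $\Q_2$, at a cost of at most $\varepsilon$.

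Applied at time $k-T$, this gives $\Pr(U)\le q+\varepsilon$. Applied at time $k$, it shows that the probability of $V$, given the past, is within $\varepsilon$ of the $\Q_2$-probability of being together at some time in $(T,L]$. The latter lies in $[p-q,p]$. Since $S(k)-S(k+L)$ is the probability of $\{\sigma>k\}\cap(U\cup V)$,
\[
(p-q-\varepsilon)S(k)\le S(k)-S(k+L)\le(p+\varepsilon)S(k)+q+\varepsilon .
\]
Thus $|S(k+L)-(1-p)S(k)|\le q+2\varepsilon$. Iterating from $k=T$ and summing a geometric series gives
\[
\big|S(T+jL)-(1-p)^jS(T)\big|\le\frac{q+2\varepsilon}p\qquad(j\ge0).
\]
Because $S$ is non-increasing, passing to intermediate times costs at most $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the inequality
\begin{equation}\label{eq:exp}
|e^{-x}-e^{-y}|\le\frac{|x-y|}{\max(1,y)}\qquad(x,y\ge0).
\end{equation}
It holds because the average of $s\mapsto e^{-s}$ between $x$ and $y$ is at most its average over $[0,\max(x,y)]$.

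By Proposition \ref{prop:short} and Lemma \ref{lem:mix}, the quantities $p$, $q/p$ and $\varepsilon/p$ tend to zero in probability. So does the error in Lemma \ref{lem:block}. Moreover, $\lambda=-L^{-1}\log(1-p)$ satisfies $\lambda m/\kappa\toP1$. Since $k-L\lfloor(k-T)/L\rfloor$ lies in $[0,2L]$, \eqref{eq:exp} gives
\[
\sup_{k\ge T}\Big|(1-p)^{\lfloor(k-T)/L\rfloor}-e^{-\kappa k/m}\Big|
\le2\lambda L+\Big|\frac{\lambda m}\kappa-1\Big|\toP0 .
\]
We claim that
\begin{equation}\label{eq:discrete}
\sup_{k\ge0}\Big|\Q_1(\sigma>k)-\psi(k)\,e^{-\kappa k/m}\Big|\toP0 .
\end{equation}
For $k\le T$ this is Proposition \ref{prop:short}, as $\kappa T/m\to0$. For $k\ge T$, apply Lemma \ref{lem:block} to $\Q_1$, and use $\Q_1(\sigma>T)-\psi(T)\toP0$ together with $|\psi(T)-\psi(k)|\le\sum_{j>T}a_j\to0$.

Finally, insert \eqref{eq:discrete} into \eqref{eq:dual}. Let $N$ be Poisson with mean $2t$. Uniformly in $t$, we may replace $\mathbf E_u[\mathcal D_t]$ by $2u(1-u)\,\mathrm E[\psi(N)e^{-\kappa N/m}]$. By \eqref{eq:exp} and the bound $\max(1,y)\ge\sqrt y$,
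\[
\mathrm E\big|e^{-\kappa N/m}-e^{-2\kappa t/m}\big|
\le\frac{(\kappa/m)\sqrt{2t}}{\max(1,2\kappa t/m)}\le\sqrt{\frac\kappa m}\longrightarrow0 .
\]
Since $\mathrm E[\psi(N)]=\varphi(t)$ and $\kappa/m=1/(n\vartheta)$, the theorem follows.
\end{proof}

\begin{remark}[Meeting from stationarity]
Under $\pi\otimes\pi$, being together at some time in $[0,T]$ is as likely as in $[T,2T]$. Hence $S(T)\ge1-q-\varepsilon$ for this initial law. The proof above, with $\psi$ replaced by $1$, then shows that the meeting time $\tau$ of two independent stationary rate-one walks satisfies
\[
\sup_{t\ge0}\big|\Pr(\tau>t\mid G)-e^{-2t/(n\vartheta)}\big|\toP0 .
\]
Under Assumption \ref{ass}, this recovers the limit law of \cite[Theorem 3.1]{ACHQ}, in the Kolmogorov rather than the Wasserstein distance.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ald82}
D.~J. Aldous.
Markov chains with almost exponential hitting times.
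\emph{Stochastic Process. Appl.} 13 (1982), 305--310.

\bibitem{ABHHQ}
L.~Avena, R.~Baldasso, R.~S. Hazra, F.~den Hollander and M.~Quattropani.
Discordant edges for the voter model on regular random graphs.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.} 21 (2024). arXiv:2209.01037.

\bibitem{ACHQ}
L.~Avena, F.~Capannoli, R.~S. Hazra and M.~Quattropani.
Meeting, coalescence and consensus time on random directed graphs.
\emph{Ann. Appl. Probab.} 34 (2024), 4940--4997.

\bibitem{BCS}
C.~Bordenave, P.~Caputo and J.~Salez.
Random walk on sparse random digraphs.
\emph{Probab. Theory Related Fields} 170 (2018), 933--960. arXiv:1508.06600.

\bibitem{Cap}
F.~Capannoli.
Evolution of discordant edges in the voter model on random sparse digraphs.
\emph{Electron. J. Probab.} 30 (2025), Paper No.~6.
Numbering and formulas refer to arXiv:2407.06318 (July 2024).

\bibitem{CS73}
P.~Clifford and A.~Sudbury.
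A model for spatial conflict.
\emph{Biometrika} 60 (1973), 581--588.

\bibitem{CF04}
C.~Cooper and A.~Frieze.
The size of the largest strongly connected component of a random digraph with a given degree sequence.
\emph{Combin. Probab. Comput.} 13 (2004), 319--337.

\bibitem{Fel68}
W.~Feller.
\emph{An Introduction to Probability Theory and Its Applications}, Vol.~I, third edition.
Wiley, 1968.

\bibitem{dH24}
F.~den Hollander.
Evolution of discordance.
arXiv:2410.17808, 2024.

\bibitem{HL75}
R.~A. Holley and T.~M. Liggett.
Ergodic theorems for weakly interacting infinite systems and the voter model.
\emph{Ann. Probab.} 3 (1975), 643--663.

\bibitem{LP17}
D.~A. Levin and Y.~Peres.
\emph{Markov Chains and Mixing Times}, second edition.
American Mathematical Society, 2017.

\bibitem{Lig85}
T.~M. Liggett.
\emph{Interacting Particle Systems}.
Springer, 1985.

\bibitem{Oli13}
R.~I. Oliveira.
Mean field conditions for coalescing random walks.
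\emph{Ann. Probab.} 41 (2013), 3420--3461.

\end{thebibliography}

\end{document}
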